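# Rotationally symmetric p-harmonic maps from the disk to the sphere: a pendulum and a tangent line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Iagar and Moll on the existence, uniqueness and regularity of the minimizer of the $p$-energy among rotationally symmetric maps $D^2\to S^2$, for all $1<p<\infty$. Completing a square turns the Euler–Lagrange equation into a pendulum equation whose damping has the sign of $2-p$. This produces a smooth increasing solution, and one tangent-line inequality shows that its rescalings are the unique minimizers. The same pendulum gives the classification of all solutions and corrects one part of it.

## 1. Introduction

Let $1<p<\infty$. Up to a constant factor, the $p$-energy of the map $re^{i\phi}\mapsto(e^{i\phi}\sin h(r),\cos h(r))$ on the unit disk is

$$E(h)=\int_0^1 r^{1-p}L(h,rh')\,dr,\qquad L(s,v)=(v^2+\sin^2 s)^{p/2}.$$

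Its Euler–Lagrange equation is

$$\Big((p-1)h'^2+\frac{\sin^2h}{r^2}\Big)h''+(p-3)\Big(\frac{h'^2\sin h\cos h}{r^2}-\frac{h'\sin^2h}{r^3}\Big)+\frac{h'^3}{r}-\frac{\sin^3h\cos h}{r^4}=0.\tag{1}$$

A *solution* means a $C^2$ solution. The *copies* of a solution $h$ are the solutions $k\pi\pm h(\alpha r)$, with $k\in\mathbb Z$ and $\alpha>0$. We call the numbers $k\pi$ *poles* and the numbers $k\pi+\pi/2$ *equators*.

### Previous results

Iagar and Moll [IM1, Theorem 1] proved that $E$ has a minimizer with $h(1)=l\in(0,\pi/2]$, unique up to reflection when $l=\pi/2$. It is increasing, vanishes at $0$, solves (1), and lies in $C^\infty((0,1])\cap C^1([0,1])$. Their Theorems 2 and 3 describe the solutions of (1) for $p<2$ and $p>2$. The case $p=2$ is classical, and $p=1$ was treated by Dal Passo, Giacomelli and Moll [DGM]. Balls of dimension at least three were studied by Jäger and Kaul [JK] for $p=2$ and by Fardoun [F] for $p\ge2$.

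The proof in [IM1] is the only one I know for all $p>1$. For the minimizer it uses:

- monotonicity lemmas from [DGM], a positivity lemma, the direct method in $BV$, and interior regularity theory;
- the Poincaré compactification of a vector field of degree five, with a structural stability theorem for its degenerate points at infinity;
- separate differential inequalities for regularity at the origin and for uniqueness.

The classification then requires a further global analysis of the phase portrait.

### Statements

**Theorem A.** *Let $1<p<\infty$. Equation (1) has a solution $H\in C^\infty([0,\infty))$ with $H(0)=0$, $H(1)=\pi/2$ and $H'>0$ on $[0,1]$.*

*Given $l\in(0,\pi/2]$, choose $\alpha\in(0,1]$ with $H(\alpha)=l$, and put $h_l(r)=H(\alpha r)$. Then $h_l$ minimizes $E$ among all locally absolutely continuous $h:(0,1]\to\mathbb R$ with $h(1)=l$. There is no other minimizer, except for $\pi-h_l$ when $l=\pi/2$.*

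**Theorem B.** *Let $p\neq2$. Every solution on a subinterval of $(0,\infty)$ extends uniquely to a smooth solution on $(0,\infty)$. There is a nonconstant solution $K$ with $K(\infty)=0$. Every nonconstant solution $h$ on $(0,\infty)$ satisfies the following.*

*(i) The limits $h(0+)$ and $h(\infty)$ exist and are, in this order:*

| $h$ | $1<p<2$ | $p>2$ |
|---|---|---|
| a copy of $H$ | pole, equator | pole, $\pm\infty$ |
| a copy of $K$ | $\pm\infty$, pole | equator, pole |
| any other | $\pm\infty$, equator | equator, $\pm\infty$ |

*The last row contains uncountably many solutions, no two of which are copies of each other.*

*(ii) If neither limit is an equator, then $h'$ never vanishes.*

*(iii) Suppose that the limit at one end is an equator $m$. Listed towards that end, the critical points form a sequence $r_0,r_1,\dots$ with no accumulation point in $(0,\infty)$. It is infinite if $p<4$; otherwise we allow it to be finite or empty. Strict maxima with values in $(m,m+\pi/2)$ alternate with strict minima with values in $(m-\pi/2,m)$, and $|h(r_n)-m|$ is strictly decreasing. If the other limit is a pole, it equals $m\pm\pi/2$.*

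In particular, for $p<2$ the function $H$ rises to a first maximum and then oscillates about its limit $\pi/2$. For $p>2$ it increases to $+\infty$.

### What is new

The main contribution is the proof. It replaces the steps listed above by the pendulum form (3), one hyperbolic saddle, and the tangent-line inequality (11). It uses no result of [IM1] or [DGM]. Theorem A is proved in Sections 2–4 and Theorem B in Section 5.

The statements compare with the arXiv version of [IM1] as follows.

- Theorem A contains their Theorems 1, 2(c) and 3(b), since their admissible class lies in ours and contains $h_l$. It also gives $C^\infty$ regularity at $r=0$.
- Theorem B gives their Theorems 2(a,b,d,e) and 3(a,c,d). The amplitudes in 2(b) decrease from the start, and not just eventually. The alternative $h(\infty)=\pm\infty$ allowed in 2(e) never occurs. The limits printed as $2k\pi$ and $2(k+1)\pi$ in 3(d) should read $k\pi$ and $(k+1)\pi$.
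- Their remaining assertion, Theorem 3(e), says that for $p>2$ there are solutions with $h(0+)=\pm\infty$. **This is false**, by Theorem B(i).

The general methods are classical. A damped pendulum appears for $p=2$ in [JK]. Section 4 is Weierstrass's method of fields of extremals [BGH, Chapter 1], and for $p=2$ it reduces to the Belavin–Polyakov bound [BP]. The two saddles of Section 3 correspond to the points $P_1,P_2$ of [IM1]. The sign of the damping along one particular curve is implicit in [IM2, Lemma 3.1], where $2\arctan r$ is shown to be a subsolution for $p<2$.

Besides existence and uniqueness for Lipschitz equations, we use two textbook facts [H, Chapters VII and IX].

**(T1) Limit sets.** The limit set of a relatively compact half-orbit of a flow is nonempty, connected and invariant, and the half-orbit approaches it.

**(T2) Saddles.** Suppose a smooth planar vector field has a rest point with Jacobian $\operatorname{diag}(a,b)$, where $a>0>b$. Then exactly two nonconstant orbits tend to it as $t\to-\infty$. Their tails form, together with the rest point, a smooth curve tangent to the first coordinate direction. If $a<0<b$, the same holds as $t\to+\infty$.

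## 2. The equation is a damped pendulum

Put $f(t)=h(e^t)$, so that $rh'=\dot f$ and $r^2h''=\ddot f-\dot f$. Multiplied by $r^4$, equation (1) becomes

$$\big((p-1)\dot f^2+\sin^2f\big)\ddot f=(p-2)\dot f\,(\dot f^2+\sin^2f)+\big((3-p)\dot f^2+\sin^2f\big)\sin f\cos f.\tag{2}$$

Write $3-p=(p-1)-2(p-2)$ and complete the square:

$$v^2-2v\sin s\cos s+\sin^2s=(v-\sin s\cos s)^2+\sin^4s.$$

Then (2) takes the form

$$\boxed{\ \ddot f=\sin f\cos f+(p-2)\,\gamma(f,\dot f)\,\dot f,\qquad \gamma(s,v)=\frac{(v-\sin s\cos s)^2+\sin^4s}{(p-1)v^2+\sin^2s}.\ }\tag{3}$$

Away from the points $(k\pi,0)$, the function $\gamma$ is smooth, bounded and *positive*. At those points we set $\gamma=0$.

These degenerate points cause no difficulty. With $y=\sin s$ we have

$$\gamma(s,v)\,v=\frac{v(v^2+y^2)}{(p-1)v^2+y^2}-\cos s\,\frac{2v^2y}{(p-1)v^2+y^2}.$$

Both fractions are homogeneous of degree one in $(v,y)$ and smooth off the origin, so they are Lipschitz. Thus the right side of (3) is locally Lipschitz on $\mathbb R^2$ and grows at most linearly. Every Cauchy problem for (3) therefore has a unique solution, defined on all of $\mathbb R$.

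Equations (2) and (3) have the same solutions. Clearly (3) implies (2). Conversely, a solution of (2) satisfies (3) on the set where $(\dot f,\sin f)\ne(0,0)$, and by continuity on its closure. Off that closure, $f$ is locally a constant pole and (3) is trivial.

The rest points of (3) are $(j\pi/2,0)$, $j\in\mathbb Z$. A nonconstant solution never meets one. Hence it is smooth, $\gamma>0$ along it, and

$$\ddot f=\sin f\cos f\neq0\quad\text{wherever }\dot f=0.\tag{4}$$

In particular, its critical points do not accumulate in $\mathbb R$. The pendulum energy

$$V=\dot f^2-\sin^2f\qquad\text{satisfies}\qquad \dot V=2(p-2)\,\gamma\,\dot f^2.\tag{5}$$

So along a nonconstant solution, *$V$ strictly decreases if $p<2$, is constant if $p=2$, and strictly increases if $p>2$.* By (4), $V<0$ at every critical point.

**Lemma 1.** *Let $p\ne2$ and let $f$ be a nonconstant solution of (3). At each of the ends $t\to\pm\infty$, one of the following holds:*

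- *$V\to+\infty$, $|\dot f|\to\infty$, and $f$ tends to $+\infty$ or $-\infty$;*
- *$V\to0$, and $f$ tends to a pole;*
- *$V\to-1$, and $f$ tends to an equator.*

*In the last case, if $p<4$, then $f$ has infinitely many critical points towards that end.*

*Proof.* Since $V\ge-1$ is monotone, it has a limit. If the limit is $+\infty$, we are in the first case.

Otherwise the half-orbit $(f,\dot f)$ is relatively compact in the cylinder $(\mathbb R/\pi\mathbb Z)\times\mathbb R$, and $V$ is constant on its limit set. That set is invariant by (T1), so it consists of rest points by the strict monotonicity of $V$. It is connected, so it is a single point. Hence $\dot f\to0$ and $f$ tends to a pole or an equator.

Suppose $f$ tends to an equator $m$, and put $x=f-m$. Since $\gamma(m,0)=1$, equation (3) gives $\ddot x=-x+(p-2)\dot x+o(|x|+|\dot x|)$. The polar angle $\vartheta$ of $(x,\dot x)$ therefore satisfies

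$$\dot\vartheta=\frac{x\ddot x-\dot x^2}{x^2+\dot x^2}\le-1+\frac{|p-2|}{2}+o(1).$$

If $p<4$, then $\vartheta$ is unbounded, so $\dot x$ vanishes infinitely often. ∎

## 3. The solution H

**Leaving the pole.** Where $\sin f\ne0$, put $q=\dot f/\sin f$. Then $\ddot f=(\dot q+q^2\cos f)\sin f$. Divide (2) by $\sin^3f$ and use

$$1+(2-p)q^2-(p-1)q^4=(1+q^2)\big(1-(p-1)q^2\big).$$

This gives the equivalent system

$$\dot f=q\sin f,\qquad \frac{\dot q}{1+q^2}=G(f,q):=\frac{\big(1-(p-1)q^2\big)\cos f+(p-2)q}{1+(p-1)q^2},\tag{6}$$

which is smooth on the whole plane. Note that

$$G(0,q)=\frac{(1-q)\big(1+(p-1)q\big)}{1+(p-1)q^2},\qquad |G(f,q)-G(0,q)|\le1-\cos f.\tag{7}$$

The rest points of (6) on the line $f=0$ are $(0,1)$ and $(0,q_*)$, where $q_*=-1/(p-1)$. Their Jacobians are $\operatorname{diag}(1,-2)$ and $\operatorname{diag}\big(q_*,(p-1)(1+q_*^2)\big)$. Both are saddles.

Apply (T2) at $(0,1)$. We obtain a solution $f$ of (3) that tends to $0$ from above as $t\to-\infty$. Near that end it satisfies $\dot f=Q(f)\sin f>0$, where $Q$ is smooth near $0$ and $Q(0)=1$. In particular $V(-\infty)=0$.

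**Reaching the equator.** We claim that $f$ reaches $\pi/2$, and that $\dot f>0$ up to and including the first time it does so.

If $p\ge2$, then $V\ge0$. So $f$ has no critical point and $\dot f\ge|\sin f|$, which proves the claim.

If $p<2$, then $V$ is negative and decreasing. Hence $0<f<\pi$, and the last case of Lemma 1 holds at $+\infty$. So $f$ has a first critical point. There $\ddot f\le0$, and (4) forces $f>\pi/2$. This proves the claim.

Translate $t$ so that $f$ first reaches $\pi/2$ at $t=0$, and put $H(r)=f(\log r)$. Define $\lambda>0$ on $(0,\pi/2]$ by $\dot f=\lambda(f)$ for $t\le0$. Thus

$$rH'=\lambda(H)\qquad(0<r\le1).\tag{8}$$

Near $0$ we have $\lambda(s)=Q(s)\sin s$. So $\lambda\in C^\infty([0,\pi/2])$, with $\lambda(0)=0$ and $\lambda'(0)=1$.

**Smoothness at the origin.** The function $1/\lambda(s)-1/s$ is smooth on $[0,\pi/2]$. Separating variables in (8) gives, for some $c>0$,

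$$r=cH\exp\int_0^H\Big(\frac1{\lambda(s)}-\frac1s\Big)ds.$$

By the inverse function theorem, $H$ is smooth up to $r=0$, with $H(0)=0$ and $H'(0)=1/c>0$. This proves the first assertion of Theorem A.

## 4. Minimality and uniqueness

For $0\le s\le\pi/2$, define

$$W(s)=\int_0^sL_v(\sigma,\lambda(\sigma))\,d\sigma .$$

The integrand is continuous and nonnegative. It is at most $p(\lambda(\sigma)^2+\sin^2\sigma)^{(p-1)/2}=O(\sigma^{p-1})$. Hence $W\in C^1([0,\pi/2])$, and for some constant $C$,

$$0\le W(s)\le C\sin^ps\le C\,L(s,v)\qquad\text{for all }v.\tag{9}$$

Let $f(t)=H(e^t)$. Equation (2), multiplied by $p(\dot f^2+\sin^2f)^{p/2-2}$, reads $\frac d{dt}L_v=L_s+(p-2)L_v$, where $L$ and its derivatives are evaluated at $(f,\dot f)$. So for $t\le0$,

$$\frac d{dt}\big(L-\dot fL_v\big)=\dot f\Big(L_s-\frac d{dt}L_v\Big)=(2-p)\dot fL_v=(2-p)\frac d{dt}W(f).$$

Both $L-\dot fL_v$ and $W(f)$ tend to $0$ as $t\to-\infty$. Integrating, we get

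$$L(s,\lambda(s))-\lambda(s)W'(s)=(2-p)W(s)\qquad(0\le s\le\pi/2).\tag{10}$$

The strictly convex function $v\mapsto L(s,v)$ lies above its tangent line at $v=\lambda(s)$. By (10), this says that

$$\boxed{\ L(s,v)\ge(2-p)W(s)+W'(s)\,v,\quad\text{with equality exactly when }v=\lambda(s).\ }\tag{11}$$

Now let $h$ be locally absolutely continuous on $(0,1]$, with $h(1)=l$ and $E(h)<\infty$. Fold it into $[0,\pi/2]$ by setting $g=\operatorname{dist}(h,\pi\mathbb Z)$. Then $g(1)=l$, $\sin g=|\sin h|$ and $|g'|=|h'|$ almost everywhere, so $E(g)=E(h)$. By (11),

$$X(r):=r^{1-p}L(g,rg')-\big(r^{2-p}W(g)\big)'\ge0\quad\text{a.e.}$$

By (9), $\int_0^1r^{2-p}W(g)\,\frac{dr}r\le CE(h)<\infty$. So $r^{2-p}W(g(r))\to0$ along some sequence $r=\varepsilon_j\to0$. Integrating $X$ over $(\varepsilon_j,1)$ and letting $j\to\infty$ gives

$$E(h)=W(l)+\int_0^1X\,dr\ \ge\ W(l),$$

with equality exactly when $rg'=\lambda(g)$ a.e.

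The function $h_l$ has finite energy, since $h_l'$ and $(\sin h_l)/r$ are bounded. By (8) it satisfies $rh_l'=\lambda(h_l)$. Hence $E(h_l)=W(l)$, and $h_l$ is a minimizer. If $l=\pi/2$, so is $\pi-h_l$.

Conversely, let $h$ be a minimizer. Then $rg'=\lambda(g)$ and $g(1)=l$. Since $\lambda$ is Lipschitz, $g=h_l$. In particular $0<g<\pi/2$ on $(0,1)$, so on that interval $h$ stays in a single component of $\mathbb R\setminus\frac\pi2\mathbb Z$. As $h(1)=l$, either $h=h_l$, or $l=\pi/2$ and $h=\pi-h_l$. **Theorem A is proved.** ∎

## 5. All solutions

**Lemma 2.** *Up to translation in $t$ and change of sign, exactly one nonconstant solution of (3) tends to $0$ as $t\to-\infty$, and exactly one does so as $t\to+\infty$. Neither has critical points near the end in question.*

*Proof.* Existence follows from (T2) at the saddles $(0,1)$ and $(0,q_*)$ of (6).

Let $f$ be any such solution, and let $I$ be an open half-line at the given end on which $|f|<\pi/2$. By (4), every critical point of $f$ in $I$ is a strict positive local minimum of $|f|$. Since $f\to0$, such a minimum would force a positive local maximum of $|f|$ further towards the end, which is impossible. So $\dot f\ne0$ on $I$, and after a change of sign $f>0$ on $I$.

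Thus $q=\dot f/\sin f$ is positive on $I$ if the end is $-\infty$, and negative if it is $+\infty$. By (T2), uniqueness follows once we show that $q\to1$ in the first case and $q\to q_*$ in the second.

Consider the end $-\infty$, and fix $\delta>0$. On the set $\{q\ge0:\ |q-1|\ge\delta\}$, the function $G(0,q)$ has the sign of $1-q$ and is bounded away from zero, since it tends to $-1$ as $|q|\to\infty$. By (7), the same holds for $G(f(t),q)$, uniformly for $t$ below some $t_\delta$.

Suppose $|q(t)-1|\ge\delta$ at some $t\le t_\delta$. By (6), $\frac d{dt}\arctan q=G(f,q)$. So as $t$ decreases, $\arctan q$ moves away from $\pi/4$ forever, at a speed bounded away from zero. This is impossible because $\arctan$ is bounded. Hence $q\to1$.

At the end $+\infty$ the same argument applies with $t$ increasing, because on $\{q\le0\}$ the function $G(0,q)$ has the sign of $q-q_*$. ∎

**Proof of Theorem B.** Extension and smoothness were shown in Section 2. Let $K(e^t)$ be the solution of Lemma 2 that tends to $0$ at $+\infty$. Let $h$ be a nonconstant solution, and put $f(t)=h(e^t)$.

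(i) By (5) and Lemma 1, $V(-\infty)$ and $V(+\infty)$ are two distinct elements of $\{-1,0,+\infty\}$. They come in decreasing order if $p<2$ and in increasing order if $p>2$. This leaves exactly the three combinations in each column of the table. By Lemma 2, $h$ starts at a pole exactly when it is a copy of $H$, and ends at a pole exactly when it is a copy of $K$.

Every $s\in(0,\pi/2)$ is a critical value of a nonconstant solution, namely the one with Cauchy data $(s,0)$. By (4), the copies of any one nonconstant solution have altogether only countably many critical values. So there are uncountably many families of copies, and all but two lie in the last row.

(ii) Here the limits of $V$ are $0$ and $+\infty$. So $V>0$ everywhere, and $\dot f$ never vanishes.

(iii) The critical points do not accumulate in $\mathbb R$, and by Lemmas 1 and 2 there are none near the other end. So they form a sequence as stated. By Lemma 1 it is infinite if $p<4$.

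Towards the end where $f\to m$, the energy $V$ decreases strictly to $-1$. Hence $J=\{t:V(t)<0\}$ is an interval reaching that end, and it contains all the critical points. On $J$ we have $\sin f\neq0$, so $|f-m|<\pi/2$. At a critical point,

$$V=-\cos^2(f-m),\qquad \ddot f=-\tfrac12\sin\big(2(f-m)\big)\ne0 .$$

The first identity shows that $|h(r_n)-m|$ is strictly decreasing. The second shows that critical points with $f>m$ are strict maxima and those with $f<m$ are strict minima. Consecutive ones therefore alternate.

Finally, if the other limit is a pole, then $V\to0$ at that end, so $J=\mathbb R$. That pole is therefore $m\pm\pi/2$. ∎
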